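# The complete kinematic boundary and joint distribution for a heavy particle decaying through two semi-invisible chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A necessary and sufficient condition is derived for a given visible invariant mass and visible energy to occur in the decay of a heavy state through two semi-invisible chains with arbitrary masses. The known end-points of this decay are particular points or tangents of the resulting region. For isotropic decays the density over the region is shown to be a complete elliptic integral. The region fixes the end-point of the transverse mass for every trial mass and every recoil of the heavy state. Closed forms are given for identical chains and are evaluated for heavy SUSY higgs decays to neutralinos.

## 1. Introduction

A resonance with two invisible particles among its decay products gives no peak in the visible mass, so its mass must be inferred from kinematic edges. Examples include $H/A\to\tilde\chi^0_2\tilde\chi^0_2\to4\ell+E_T^{\rm miss}$ and dileptonic $H\to t\bar t$. Pair production at a lepton collider has the same kinematics. These processes share the "antler" form

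$$\omega\to\delta_1\delta_2\to v_1\alpha_1\,v_2\alpha_2, \tag{1.1}$$

where $\alpha_i$ is invisible and $v_i$ is the sum of the visible products of chain $i$.

Tovey [1] found three end-points for this decay. They are those of the invariant mass of $V=v_1+v_2$, and of the transverse mass $M_T(\chi)$ at the trial masses $\chi=0$ and $\chi=m(\alpha_1)+m(\alpha_2)$. The result for $M_T(0)$ applies when $\omega$ has no transverse momentum. The distribution of $m(V)$ was obtained by Han, Kim and Song [2] and by Cho, Kim, Matchev and Park [3]. Cusps and end-points of the visible energy and recoil mass are given in Ref. [4]. All of these results concern one-dimensional projections.

Two-dimensional boundaries are known for a single cascade [5]. For the antler there are event-by-event conditions [6,7], but these require $v_1$ and $v_2$ separately, and hence an assignment of the visible particles to the chains.

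In this paper we shall determine the full two-dimensional region and distribution from which these projections arise. Only $V$ enters, so no assignment is needed. To our knowledge neither the region nor the distribution has been given before.

In Section 2 we derive the allowed region and in Section 3 the density over it. Section 4 treats transverse mass end-points. Section 5 applies the formulae to SUSY higgs decays, and Section 6 concludes.

## 2. Invariant mass boundary

We use the same symbol for a particle and its four-momentum, neglect widths, and write

$$M=m(\omega),\qquad M_i=m(\delta_i),\qquad m_i=m(v_i),\qquad \mu_i=m(\alpha_i).$$

We assume $M>M_1+M_2$, $M_i>0$ and $M_i\ge m_i+\mu_i$. The $m_i$ are fixed unless stated otherwise. In the $\delta_i$ rest frame, $v_i$ has energy and momentum

$$e_i=\frac{M_i^2-\mu_i^2+m_i^2}{2M_i},\qquad p_i=\sqrt{e_i^2-m_i^2}.$$

Let $m$ be the mass of $V$, and let $E$ and $k=\sqrt{E^2-m^2}$ be its energy and momentum in the $\omega$ rest frame. The squared invisible mass is $M^2-2ME+m^2$, so the $(m^2,E)$ plane is a Dalitz plot.

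For a real parameter $r$ define $w_i(r)=v_i-r\delta_i$. Its square is

$$f_i(r)=M_i^2(r-a_i)(r-b_i),\qquad a_i=\frac{e_i-p_i}{M_i},\quad b_i=\frac{e_i+p_i}{M_i}, \tag{2.1}$$

and $I_i=[a_i,b_i]$ lies in $[0,1]$. In the $\delta_i$ frame $w_i$ has energy $e_i-rM_i$ and momentum $p_i$. It therefore lies in the forward light cone for $r\le a_i$, in the backward cone for $r\ge b_i$, and is spacelike in between. Since $w_1+w_2=V-r\omega$, the quantities

$$F(r)=(V-r\omega)^2=m^2-2rME+r^2M^2,\qquad g(r)=w_1\cdot w_2=\tfrac12(F-f_1-f_2) \tag{2.2}$$

depend on the event only through $m$ and $E$.

Our main result is the following. **A point $(m^2,E)$ is produced by some configuration of the decay (1.1) if and only if both (A) and (B) hold.**

**(A)** $g\ge\sqrt{f_1f_2}$ for all $r\le\min(a_1,a_2)$ and all $r\ge\max(b_1,b_2)$.

**(B)** The condition in the relevant row of this table is satisfied.

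| Position of $I_1$ and $I_2$ | Condition |
|---|---|
| Separated: they are disjoint | $g\le-\sqrt{f_1f_2}$ throughout the gap between them |
| Staggered: they meet, but neither contains the other | $g\le\sqrt{f_1f_2}$ somewhere in $I_1\cap I_2$ |
| Nested: one contains the other | $\lvert g\rvert\le\sqrt{f_1f_2}$ somewhere in $I_1\cap I_2$ |

We first apply this criterion to identical chains. Its proof for arbitrary masses follows in Section 2.2.

### 2.1 Identical chains

Let both chains have masses $M_\delta$, $\mu$ and $m_v$, with corresponding quantities $e_v$, $p_v$, $a$, $b$ and $f$. Define

$$S=\sqrt{M^2-4M_\delta^2},\qquad c=\frac{M}{2M_\delta},\qquad s=\frac{S}{2M_\delta}.$$

Condition (A) says that $F\ge4f$ outside $(a,b)$, so any real root of $F$ lies in $[a,b]$. Condition (B) says that $4f\le F\le0$ somewhere in $[a,b]$. Given (A), this is equivalent to $F$ having a real root, that is to $E\ge m$. Now

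$$F-4f=(m^2-4m_v^2)-2r(ME-4M_\delta e_v)+r^2S^2. \tag{2.3}$$

The values $r\le0$ give $m\ge2m_v$ and

$$ME\ge4M_\delta e_v-S\sqrt{m^2-4m_v^2}. \tag{2.4}$$

Each admissible $r>0$ gives an upper bound on $E$. This bound is convex in $r$, with its minimum at $r_0=\sqrt{m^2-4m_v^2}/S$. Hence $E\le E_{\max}(m)$, where

$$M E_{\max}(m)=\begin{cases}4M_\delta e_v+S\sqrt{m^2-4m_v^2}, & r_0\notin(a,b),\\[1mm] \min\limits_{r=a,b}\ \tfrac12\left(m^2/r+rM^2\right), & r_0\in(a,b).\end{cases} \tag{2.5}$$

If $m_v=0$ then $a=0$, and the second line is to be used with $r=b$ for all $r_0<b$. These inequalities describe the whole region.

The first line of Eqn. (2.5) is an arc of a parabola in the $(m^2,E)$ plane. On this parabola $F-4f=S^2(r-r_0)^2$, so $F$ and $4f$ have equal values and slopes at $r_0$. Using $k^2=(F'/2M)^2-F$ and $p_v^2=(f'/2M_\delta)^2-f$, we find there

$$c^2k^2=4p_v^2-4s^2f(r_0). \tag{2.6}$$

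Now let $m_1$ and $m_2$ vary independently in $[m_-,m_+]$, as they do for three-body or cascade decays. The upper edge is then still Eqn. (2.5), evaluated at $m_v=\hat m$, where

$$\hat m^2=\text{the point of }[m_-^2,m_+^2]\text{ nearest to }\tfrac14(m^2-S^2). \tag{2.7}$$

To prove this, write

$$f(r)=(1-r)m_v^2-r(M_\delta^2-\mu^2)+r^2M_\delta^2.$$

This increases with $m_v$ for $r<1$ and decreases for $r>1$. In particular $[a,b]$ shrinks as $m_v$ grows. Let $r$ be the value which generates Eqn. (2.5) at $m_v=\hat m$. By Eqn. (2.7), $r<1$ only if $\hat m=m_-$, and $r>1$ only if $\hat m=m_+$. Thus $\hat m$ minimises $f(r)$ over the mass range, and in every event $w_1(r)$ and $w_2(r)$ lie in the same half of the light cone. It follows that

$$F(r)\ge\left(\sqrt{f_1}+\sqrt{f_2}\right)^2\ge4f(r)\big|_{m_v=\hat m}, \tag{2.8}$$

which is the bound $E\le E_{\max}(m)$. Events with $m_1=m_2=\hat m$ attain it whenever $E_{\max}(m)\ge m$. The allowed values of $m$ are therefore exactly those with $m\ge2m_-$ and $E_{\max}(m)\ge m$.

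Where $m_-<\hat m<m_+$, the edge is the line on which the invisible mass equals $2\mu$. This line reaches $E=m$ at $m=M-2\mu$, with $\hat m^2=M_\delta^2-\mu(M-\mu)$. This recovers the end-point and the mass condition found in Ref. [1].

### 2.2 Non-identical chains

**Necessity.** Two vectors in the same half of the light cone satisfy $w_1\cdot w_2\ge\sqrt{w_1^2w_2^2}$. This gives (A). Applied to $w_1$ and $-w_2$, it gives (B) for separated intervals.

Suppose next that $I_1\cap I_2$ is a single point. Either one $w_i$ vanishes there, so that the intervals are nested and $g=0$, or the $w_i$ are null with opposite time orientations, so that the intervals are staggered and $g\le0$. In both cases (B) holds.

Finally, let $I_1\cap I_2$ have positive length, and suppose that $|g|>\sqrt{f_1f_2}$ throughout it. Then $g$ has a constant sign $\sigma$. In the interior of the overlap, the vector

$$N(r)=\frac{w_1}{\sqrt{-f_1}}+\sigma\frac{w_2}{\sqrt{-f_2}}$$

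has $N^2=-2+2|g|/\sqrt{f_1f_2}>0$, so its energy cannot change sign.

At each end of the overlap at least one term of $N$ diverges. The corresponding $w_i$ is forward null at the lower end and backward null at the upper end. If $\sigma=+1$, the energy of $N$ thus runs from $+\infty$ to $-\infty$, a contradiction. This proves (B) for staggered intervals.

For nested intervals, say $I_2\subset I_1$, we must also exclude $\sigma=-1$. In that case $w_1$ cannot be null at an end of $I_2$, since this would give $g\ge0$ there. Only the second term diverges, and the energy of $N$ again changes sign.

**Sufficiency.** The masses and the point $(m^2,E)$ fix all scalar products of $v_1,v_2,\delta_1,\delta_2$ except the combination

$$\tau=\delta_1\cdot v_2-\delta_2\cdot v_1.$$

Regard these four vectors as a basis of an abstract real space, and let $\Gamma_\tau$ be the symmetric bilinear form defined by their products. As in the Gram matrix description of phase space [8], it is enough to find a $\tau$ for which $\Gamma_\tau$ has at most one positive eigenvalue. Diagonalising $\Gamma_\tau$ then realises the vectors in Minkowski space. Taking $\delta_1$ to be future-directed, the signs of $\delta_1\cdot\delta_2$, $\delta_i\cdot v_i$ and $\delta_i\cdot\alpha_i$ make all the momenta future-directed.

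Identify the abstract space with $\mathbb R^2\otimes\mathbb R^2$ through

$$x\otimes\rho=\sum_i x_i(\rho_1v_i-\rho_2\delta_i).$$

Changing $\tau$ adds to $\Gamma_\tau(x\otimes\rho,x'\otimes\rho')$ a non-zero multiple of $\det(x,x')\det(\rho,\rho')$. On the plane of vectors with fixed $\rho$, the form is therefore independent of $\tau$. Its matrix $\Phi(\rho)$ is quadratic in $\rho$, and

$$\Phi(1,r)=\begin{pmatrix}f_1&g\\ g&f_2\end{pmatrix}.$$

We refer to $\rho=(0,1)$ as $r=\infty$.

Conditions (A) and (B) imply that $\Phi$ is nowhere positive definite. Indeed $g^2\ge f_1f_2$ wherever both $f_i$ are positive, and at $r=\infty$ we have $\delta_1\cdot\delta_2>M_1M_2$. They also imply one of the following:

- **(i)** $\Phi(\rho_*)$ is negative semidefinite for some $\rho_*\ne0$.
- **(ii)** For every $x\neq0$ there is a $\rho$ with $x^T\Phi(\rho)x>0$.

If $|g|\le\sqrt{f_1f_2}$ somewhere in $I_1\cap I_2$, then (i) holds. Otherwise we verify (ii). For $x_1x_2\ge0$ take $r=\infty$. For $x_1x_2<0$ and separated intervals, take any $r$ in the gap.

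For $x_1x_2<0$ and staggered intervals, (B) and continuity force $g<-\sqrt{f_1f_2}$ on the whole overlap. As $f_1$ vanishes at one end and $f_2$ at the other, there is a point with $x_1^2f_1=x_2^2f_2$. At this point

$$x^T\Phi x=2x_1x_2\left(g+\sqrt{f_1f_2}\right)>0.$$

We now construct $\tau$ from these properties alone, in four steps. The statement is a Lorentzian counterpart of Calderón's theorem [9] that a non-negative biquadratic form with two variables in one set is a sum of squares.

*Step 1.* In case (i) we may assume that $\Phi(\rho_*)$ is negative definite. To see this, subtract $\eta|\rho|^2\mathbb 1$ from $\Phi$, find $\tau$, and let $\eta\to0^+$. The values of $\tau$ stay bounded, because the form multiplying $\tau$ has two positive and two negative eigenvalues. Any limit point of these values serves for the original $\Phi$.

*Step 2.* Put $h(\rho)=\det(\rho,\rho_*)^2$ in case (i) and $h(\rho)=|\rho|^2$ in case (ii). Replace $\Phi$ by $\Phi+\xi h\mathbb 1$, with $\xi\ge0$ as large as possible subject to $\Phi$ remaining nowhere positive definite.

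This preserves (i) or (ii). It adds a positive semidefinite form to $\Gamma_\tau$, so it cannot reduce the number of positive eigenvalues, and it suffices to treat the new $\Phi$. By the maximality of $\xi$ and the compactness of the unit circle, there is a $\bar\rho\neq0$ at which $\Phi$ is positive semidefinite and singular.

*Step 3.* Complete $\bar\rho$ to a basis with $\rho'$ and expand

$$\Phi(\bar\rho+\zeta\rho')=C+2\zeta B+\zeta^2A.$$

There is a unit vector $\bar x$ with $C\bar x=0$ and $\bar x^TB\bar x=0$:

- If $C$ has rank one, take $\bar x$ in its kernel. Then $\det\Phi=2\zeta\,({\rm tr}\,C)\,\bar x^TB\bar x+O(\zeta^2)$. The linear term must vanish, or $\Phi$ would be positive definite for small $\zeta$ of one sign.
- If $C=0$, then $B$ cannot be definite for the same reason, and we take $\bar x$ with $\bar x^TB\bar x=0$.

Complete $\bar x$ to a basis with $x'$. The vector $n=\bar x\otimes\bar\rho$ is orthogonal to itself, to $x'\otimes\bar\rho$ and to $\bar x\otimes\rho'$. Its product with $x'\otimes\rho'$ is linear in $\tau$ with non-zero slope. We choose $\tau$ to make this product vanish, so that $n$ lies in the kernel of $\Gamma_\tau$.

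*Step 4.* In case (i), $n$ and the negative definite plane at $\rho_*$ span a three-dimensional space on which $\Gamma_\tau\le0$. There is thus at most one positive eigenvalue.

In case (ii), put $u=\bar x\otimes\rho'$. Each $\bar x\otimes\rho$ is a multiple of $u$ modulo $n$, so (ii) gives $u^2>0$. If there were two positive eigenvalues, $u$ would lie in a positive definite plane. Working modulo $n$, we may take this plane to be spanned by $u$ and some $x'\otimes\rho$. After a small perturbation $\rho$ is not parallel to $\bar\rho$, and $\bar x\otimes\rho$ is then a non-zero multiple of $u$ modulo $n$. Hence $\Phi(\rho)$ is positive definite, a contradiction. This completes the proof of the criterion.

**The upper edge.** By continuity, the nested condition splits into two: $g\le\sqrt{f_1f_2}$ somewhere, and $g\ge-\sqrt{f_1f_2}$ somewhere. If the intervals share an end, the second follows from (A). Since $g$ is linear in $E$, the allowed energies at fixed $m$ form an interval. When this is non-empty its upper end is

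$$E_{\max}(m)=\min\Big\{\inf_{r>0\text{ in (A)}}\mathcal E_+(r),\ \max_{r\in I_1\cap I_2}\mathcal E_-(r)\Big\}, \tag{2.9}$$

where

$$\mathcal E_\pm(r)=\frac{m^2+r^2M^2-f_1-f_2\mp2\sqrt{f_1f_2}}{2rM}.$$

The second entry in Eqn. (2.9) is present only when one interval lies in the interior of the other. For massless $v_i$, for example,

$$2ME_{\max}(m)=\inf_{r\ge\max(b_1,b_2)}\left[\frac{m^2}{r}+rM^2-\left(M_1\sqrt{r-b_1}+M_2\sqrt{r-b_2}\right)^2\right]. \tag{2.10}$$

If the $m_i$ vary, the allowed region is the union of the fixed-mass regions, and $E_{\max}(m)$ denotes its upper edge. The same holds if the $\alpha_i$ are composite and the $\mu_i$ vary.

## 3. Joint distribution

The region does not depend on spins. For the density we assume that the $\delta_i$ decay independently and isotropically, as scalars do, and that $p_i>0$.

In the $\omega$ rest frame let $\delta_1$ and $\delta_2$ have momenta $\pm p_\delta$ along an axis and rapidities $y_1$ and $-y_2$. Put $Y=y_1+y_2$, so that $M_1M_2\sinh Y=Mp_\delta$. Let $\ell_i$ be the component of $v_i$ along the axis in the $\delta_i$ frame, and let $t_i^2=p_i^2-\ell_i^2$. If $z$ is the component of $V$ along the axis, then

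$$\begin{aligned}E&=e_1\cosh y_1+e_2\cosh y_2+\ell_1\sinh y_1-\ell_2\sinh y_2,\\ z&=e_1\sinh y_1-e_2\sinh y_2+\ell_1\cosh y_1+\ell_2\cosh y_2.\end{aligned} \tag{3.1}$$

The Jacobian of this map is $\sinh Y$. At fixed $E$, the $\ell_i$ are linear in $z$ with slopes $M_i/M$.

The probability measure is $d\ell_1d\ell_2\,d\phi/(4\pi p_1p_2)$, where the relative azimuth $\phi\in[0,\pi]$ satisfies

$$k^2-z^2=t_1^2+t_2^2+2t_1t_2\cos\phi.$$

Changing variables from $(\ell_1,\ell_2,\phi)$ to $(E,z,m^2)$ gives

$$\frac{d^2N}{dE\,dm^2}=\frac1{4\pi p_1p_2\sinh Y}\int\frac{dz}{\sqrt{-\Lambda(z)}},\qquad \Lambda(z)=\lambda(k^2-z^2,t_1^2,t_2^2). \tag{3.2}$$

Here $\lambda(x,y,z)=(x-y-z)^2-4yz$, and the integral runs over those $z$ with $\Lambda<0$ and $t_1^2>0$.

The function $\Lambda$ is a quartic with leading coefficient $\lambda(1,M_1^2/M^2,M_2^2/M^2)=4p_\delta^2/M^2$. Where it is negative, its three arguments have the same sign. At a generic allowed point the range therefore consists of $\nu=1$ or $2$ complete intervals between real roots.

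Let $z_1,z_2$ be the ends of one such interval and $z_3,z_4$ the other roots. We substitute $z=(z_1+z_2u^2)/(1+u^2)$ and use Gauss's formula for the arithmetic-geometric mean,

$$\int_0^\infty\frac{du}{\sqrt{(u^2+A^2)(u^2+B^2)}}=\frac{\pi}{2\,{\rm AGM}(A,B)}.$$

The result is symmetric under exchange of the two pairs of roots, so two intervals contribute equally. We obtain

$$\frac{d^2N}{dE\,dm^2}=\frac{\nu\,M_1M_2}{8p_\delta^2\,p_1p_2\;{\rm AGM}\!\left(\sqrt{(z_3-z_1)(z_4-z_2)},\ \sqrt{(z_3-z_2)(z_4-z_1)}\right)}. \tag{3.3}$$

If $z_3$ and $z_4$ are complex, the square roots are taken with positive real part, and ${\rm AGM}(A,\bar A)={\rm AGM}({\rm Re}\,A,|A|)$.

Eqn. (3.3) is a complete elliptic integral of the first kind. This is natural, because Eqn. (3.2) is a maximal cut of the two-loop crossed vertex, for which elliptic integrals are known to arise [10].

For identical chains $\Lambda$ is even in $z$. With $U=s^2z^2$, direct expansion gives

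$$c^2s^2\Lambda=U^2-(c^2k^2+q-4p_v^2)\,U+c^2k^2q,\qquad q=(cE-2e_v)^2-s^2(m^2-4m_v^2).$$

Let $U_+\ge U_-$ be the roots. For $q<0$ there is one interval, and for $q>0$ there are two mirror-image intervals. Eqn. (3.3) becomes

$$\frac{d^2N}{dE\,dm^2}=\frac1{8p_v^2\,s\,\mathcal A},\qquad \mathcal A=\begin{cases}{\rm AGM}\big(\sqrt{U_+-U_-},\sqrt{-U_-}\big),&q<0,\\ {\rm AGM}\big(\sqrt{U_+},\sqrt{U_-}\big),&q>0.\end{cases} \tag{3.4}$$

The curve $q=0$ is the parabola of Section 2.1. By Eqn. (2.6), the roots on its upper branch are $0$ and $-4s^2f(r_0)$. There are two cases:

- For $r_0\notin[a,b]$ the parabola is the boundary. The density drops to zero there from the finite value $1/\big(16p_v^2s^2\sqrt{f(r_0)}\big)$.
- For $r_0\in(a,b)$ the parabola runs through the interior. There $\mathcal A\to0$, and the density has a logarithmic ridge.

For variable $m_i$, Eqn. (3.3) is averaged over their spectra.

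## 4. Transverse mass end-points

At a hadron collider one measures $m$, $\mathbf p_T(V)$ and $\mathbf p_T^{\rm miss}$. The transverse momentum of $\omega$ is $\mathbf P_T=\mathbf p_T(V)+\mathbf p_T^{\rm miss}$, and we write $P_T=M\sinh\kappa$. With $E_T(V)=\sqrt{m^2+p_T^2(V)}$,

$$ME=M\cosh\kappa\;E_T(V)\cosh\Delta y-\mathbf P_T\cdot\mathbf p_T(V),$$

where the longitudinal rapidity difference $\Delta y$ between $\omega$ and $V$ is unobserved. Neglecting limits from the beam energy, the measured values are possible if and only if $m$ is allowed and

$$M\cosh\kappa\;E_T(V)-\mathbf P_T\cdot\mathbf p_T(V)\le ME_{\max}(m). \tag{4.1}$$

Necessity follows from $\cosh\Delta y\ge1$. For sufficiency, choose $\Delta y$ to give $E=E_{\max}(m)$ and apply a Lorentz transformation to a configuration on the edge. Eqn. (4.1) thus determines the end-points of every function of the measured quantities.

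The transverse mass is defined by

$$\sqrt{M_T^2(\chi)+P_T^2}=E_T(V)+\sqrt{\chi^2+(p_T^{\rm miss})^2}. \tag{4.2}$$

At fixed $m$ and $\mathbf P_T$, the right-hand side is convex in $\mathbf p_T(V)$. It is therefore maximised on the boundary of the compact set (4.1), where $\Delta y=0$ and $E=E_{\max}(m)$.

On this boundary the invisible system $Q=\omega-V$ has fixed mass. In the frame where $\omega$ has no longitudinal momentum, Eqn. (4.2) equals

$$M\cosh\kappa-E_Q+\sqrt{E_Q^2+\chi^2-Q^2},$$

which is monotonic in $E_Q$. The maximum thus occurs when $V$ is emitted along or against the recoil. For all $\chi$ and $\kappa$,

$$\sqrt{(M_T^{\max})^2+P_T^2}=\max_{m,\,\pm}\left[E\cosh\kappa\pm k\sinh\kappa+\sqrt{\chi^2+\big((M-E)\sinh\kappa\mp k\cosh\kappa\big)^2}\right], \tag{4.3}$$

with $E=E_{\max}(m)$ and $k=\sqrt{E^2-m^2}$. We now give two cases in which the maximum has a closed form.

### 4.1 Identical chains

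Take $\kappa=0$ and $m_i\in[m_-,m_+]$, and let $m_{\max}$ be the invariant mass end-point. For every trial mass,

$$M_T^{\max}(\chi)=\begin{cases}\dfrac{M}{M_\delta}\left(e_v+\sqrt{p_v^2+\chi^2/4}\right),&s\chi\le2p_v,\\[2mm] \chi+m_{\max},&s\chi>2p_v,\end{cases} \tag{4.4}$$

where $e_v$ and $p_v$ are evaluated at $m_v=m_-$ for $\chi\le2\mu$, and at $m_v=m_+$ for $\chi>2\mu$.

To derive this, let $r_\chi$ be the larger root of $4f(r)=\chi^2$, so that the first line of Eqn. (4.4) is $r_\chi M$. Since $f(1)=\mu^2$, we have $r_\chi\le1$ exactly when $\chi\le2\mu$. The argument leading to Eqn. (2.8) shows that $r_\chi\omega-V$ is future-directed with mass at least $\chi$ in every event. Hence

$$M_T(\chi)\le E+\sqrt{\chi^2+k^2}\le r_\chi M.$$

Equality holds for transverse $V$ at the point of the parabola with $r_0=r_\chi$. By Eqn. (2.6) this point has $c^2k^2=4p_v^2-s^2\chi^2$, so it is allowed when $s\chi\le2p_v$.

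For the second line, increase $\chi$ from zero. At $\chi=2\mu$, where $r_\chi=1$ for every $m_v$, let $m_v$ pass continuously from $m_-$ to $m_+$. Then $4p_v^2-s^2\chi^2$ decreases continuously, and it vanishes at some $\chi_0$ where the end-point is attained with $k=0$.

For $\chi>\chi_0$ every event has $M_T(\chi)\le M_T(\chi_0)+\chi-\chi_0$, with equality for $k=0$. The same configuration therefore remains extremal and gives $\chi+m$. Since $M_T(\chi)\ge\chi+m$ in every event, its mass must be $m_{\max}$.

The identical-chain formulae of Ref. [1] are the values of Eqn. (4.4) at $\chi=0$ and $\chi=2\mu$. The change of $m_v$ at $\chi=2\mu$ is the mechanism behind the kinks studied in Ref. [11].

### 4.2 Non-identical chains

For $\chi=0$ there is a closed form for arbitrary chains and arbitrary recoil. Evaluate $b_i$ at the smallest allowed $m_i$, let $E_{\delta_i}$ be the energy of $\delta_i$ in the $\omega$ frame, and put

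$$\bar b=\frac{b_1E_{\delta_1}+b_2E_{\delta_2}+|b_1-b_2|\,p_\delta}{M}.$$

For any forward null vector $n$ we have $n\cdot v_i\le b_i\,n\cdot\delta_i$, because $w_i(b_i)$ lies in the backward cone. The fraction $n\cdot\delta_i/n\cdot\omega$ lies between $(E_{\delta_i}\mp p_\delta)/M$. Therefore $n\cdot Q\ge(1-\bar b)\,n\cdot\omega$.

Work in the frame where $\omega$ has no longitudinal momentum and choose $n=(1,\hat{\mathbf Q})$. Then $n\cdot\omega\ge Me^{-\kappa}$, and

$$E_T(V)+p_T^{\rm miss}\le M\cosh\kappa-n\cdot Q\le M\cosh\kappa-(1-\bar b)Me^{-\kappa}.$$

All the inequalities are saturated by a configuration collinear with the recoil. In it both $m_i$ are minimal, both $\alpha_i$ are emitted along the recoil in their parents' frames, and the $\delta_i$ with the larger $b_i$ is emitted against the recoil. Eqn. (4.2) then gives

$$M_T^{\max}(0)=M\sqrt{\bar b\left[1-(1-\bar b)e^{-2\kappa}\right]}. \tag{4.5}$$

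The end-point rises from $M\bar b$ at zero recoil to $M\sqrt{\bar b}$ at large recoil.

## 5. Example: SUSY higgs decaying to neutralinos

Consider $H/A\to\tilde\chi_2^0\tilde\chi_2^0$ with three-body decays $\tilde\chi^0_2\to\ell\ell\tilde\chi^0_1$, for the *Point A* spectrum used in Ref. [1]. The masses are $M=256$ GeV, $M_\delta=110$ GeV and $\mu=60$ GeV, with $m_-=0$ and $m_+=50$ GeV. The numbers below are evaluations of the formulae, and no simulation is involved.

We have $S=130.9$ GeV and, at $m_v=0$, $b=0.7025$. With all quantities in GeV, Eqns. (2.5) and (2.7) give

$$E_{\max}(m)=\begin{cases}89.9+m^2/359.7,&0\le m\le92.0,\\ 66.4+0.511\,m,&92.0\le m\le130.9,\\ 99.9+m^2/512,&130.9\le m\le136.\end{cases} \tag{5.1}$$

At zero recoil the four-lepton system obeys $p_T^2\le E_{\max}^2-m^2$. The first and third arcs are then the contours $M_T(0)=179.8$ GeV and $M_T(2\mu)=256$ GeV, and the edge terminates at $m=136$ GeV. These are the three end-points of Ref. [1].

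The middle arc does not follow from them. At $m=110$ GeV, for instance, they allow $p_T$ up to $56.2$ GeV, whereas the true limit is $54.3$ GeV. This arc controls the end-points at all intermediate trial masses. For example, Eqn. (4.4) gives $M_T^{\max}=203.8$ GeV at $\chi=60$ GeV.

Recoil has a sizeable effect. By Eqn. (4.5), the $M_T(0)$ end-point moves from $179.8$ GeV to $191.7$ GeV at $P_T=50$ GeV and to $199.1$ GeV at $P_T=100$ GeV. It tends to $214.6$ GeV at large $P_T$. Events can therefore lie above the zero-recoil end-point even with a perfect detector.

If the $\delta_i$ were instead scalars of the same mass, each decaying to one massless visible particle, Eqn. (3.4) would apply directly. The line $E=66.4+0.511\,m$ would then continue below $m=92.0$ GeV as a logarithmic ridge inside the region.

## 6. Conclusions

We have determined exactly which values of visible mass and energy can arise when a heavy state decays through two semi-invisible chains with arbitrary masses. For isotropic decays we have also obtained their joint density in closed form.

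The upper edge of the region fixes the end-point of every observable built from the total visible mass, the total visible transverse momentum and the missing transverse momentum, at any recoil. For identical chains this edge is elementary, even when the visible masses vary. For non-identical chains it is given by the one-variable extrema in Eqn. (2.9), maximised over the visible masses if these vary. The effects of finite widths and detector resolution, and of spin correlations on the density, remain to be studied.
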